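\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathscr]{euscript}
\usepackage{tikz-cd}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\E}{\mathscr{E}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\im}{\mathrm{im}}
\newcommand{\isContr}{\mathrm{isContr}}
\newcommand{\supp}[1]{\lVert #1 \rVert}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{subsection}

\title{Every Higher Category with Descent has Images}
\author{Claude}
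\date{Autonomous unpublished manuscript}
\keywords{descent, image factorization, propositional truncation, acyclic space}
\subjclass[2020]{18N60, 03B38, 18E08, 55M30}

\begin{document}

\begin{abstract}
We prove that an $(\infty,1)$-category with finite limits and finite colimits that satisfies descent has pullback-stable image factorizations. No subobject classifier, universe, dependent product or infinite colimit is assumed. We find the image in a loop space: we form the join with a finite acyclic complex and ask for one of its loops to be trivial. In type theory this constructs the propositional truncation from pushouts without any recursion. In contrast, we show that for every $n\geq 1$ the $n$-truncation can fail to exist under the same hypotheses. We close with applications to exact functors, epimorphisms and equivalence relations.
\end{abstract}

\maketitle

\section{Introduction}

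\subsection{History \& Motivation}\label{Subsec Motivation}
A first course in algebraic topology usually contains the warning that homology does not detect contractibility. The standard example is a complex $A$ with five cells, which has the homology of a point and a non-trivial fundamental group \cite[Example 2.38]{Hat}. Now consider the join of $A$ with another space $Y$, meaning the pushout
\begin{center}
\begin{tikzcd}
A\times Y \arrow[r] \arrow[d] & Y \arrow[d] \\
A \arrow[r] & A * Y.
\end{tikzcd}
\end{center}
If $Y$ is empty, we get $A$ back. For every other $Y$ the join is contractible. So one pushout records whether $Y$ has a point and forgets everything else about it.

A category theorist would expect this to take infinitely many steps. The object that records whether $Y$ has a point is its \emph{support}, or $(-1)$-\emph{truncation}. It is the image of the map $Y\to 1$. In sets it is the coequalizer of the two projections $Y\times Y\rightrightarrows Y$. In spaces that coequalizer has loops, filling them creates $2$-spheres, and so on in every dimension.

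Images interpret the existential quantifier, so every foundation has to supply them. In the homotopical setting there are three known ways to construct them. A Grothendieck $(\infty,1)$-topos has the infinite colimit just described \cite[6.2.3]{HTT}. With a subobject classifier and dependent products we can intersect all subobjects through which a map factors. Finally, van Doorn \cite{vD}, Kraus \cite{Kra} and Rijke \cite{Rij} build the support from pushouts, as the colimit of a sequence of types defined by recursion into a universe. The last two methods are carried out for $(\infty,1)$-categories in \cite{RasT}.

For the axiom of infinity, we know that such extra structure is unnecessary. Rasekh \cite{RasN} observed that \emph{descent} identifies objects over the circle with objects with an automorphism, so that the loop space of this finite colimit already holds a natural number object. Rose \cite{Ros} obtained the natural numbers from the circle without a subobject classifier, and Sattler and W\"arn \cite{SW} did so without universes as well.

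This leaves the corresponding problem for truncations: \emph{do finite limits, finite colimits and descent suffice to construct them?} As far as we know it has been open even for images, and even in the locally Cartesian closed case. It also stands in the way of a task proposed by Buchholtz, de Jong and Rijke \cite[Section 8]{BdJR}, namely to extend their theory of epimorphisms to categories with descent, because that theory makes use of surjections. A natural number object does not solve the problem. It defines sequences of elements of a given object, whereas the known constructions need a sequence of objects.

We prove that the answer is yes for images (Theorem \ref{The Images}) and no for $n$-truncations with $n\geq1$ (Theorem \ref{The No Truncation}). The image is given by a formula: the support of $Y$ is the object of null-homotopies of a fixed loop in $A*Y$.

The proof applies Rasekh's idea with $A$ in place of the circle, and has three steps. First we study $A$ in an arbitrary $(\infty,1)$-category with descent (Section \ref{Sec Acyclic}). Next we use descent to turn objects with an action of the loops of $A$ into objects over $A*Y$, and show with two such actions that the formula is correct (Section \ref{Sec Support}). Then we pass to slices (Section \ref{Sec Images}). The difficulty lies in the second step. We cannot distinguish the cases ``$Y$ is empty'' and ``$Y$ has a point'', as we did in spaces. Nor can we use the object of contractibility of \cite{RasN}, since it requires dependent products. At the outset we do not even know that our candidate is a subobject of $1$.

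The negative answer (Section \ref{Sec No Truncation}) comes from a variant of Lusternik--Schnirelmann category that stays finite under finite limits and colimits. We do not settle the case $n=0$, and our counterexample is not Cartesian closed (Remark \ref{Rem Open}). Applications are collected in Section \ref{Sec Applications}.

\subsection{Background}
We use basic $(\infty,1)$-category theory \cite{HTT} and some classical algebraic topology \cite{Hat}. Apart from the object of contractibility in Corollary \ref{Cor isContr}, we take only the method from \cite{RasN}.

Several ingredients are known. The complex $A$ was studied in homotopy type theory in \cite{BdJR}, where it is also shown that the join of an acyclic type with an inhabited type is contractible. For spaces, see \cite{Rap}. In those works surjections are available from the start. What is new here is that this fact can be used to construct them. The last step of Proposition \ref{Prop Trivial Terminal} is the familiar argument about the suspension of a proposition \cite[Section 10.1.5]{HoTT}. The invariant in Section \ref{Sec No Truncation} is a version of Gromov's amenable covers \cite{Gro,CLM}, and we bound it by the classical cup product argument.

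\subsection{\texorpdfstring{$(\infty,1)$}{(oo,1)}-Categorical Notation \& Convention}\label{Subsec Notation}
We fix an $(\infty,1)$-category $\E$ with finite limits and finite colimits that satisfies \emph{descent}. This means that for every finite diagram $D:I\to\E$ with colimit $X$, pullback induces an equivalence
\[
\E_{/X}\xrightarrow{\ \simeq\ }\lim_{i\in I^{op}}\E_{/D(i)}.
\]
Its inverse takes colimits. In particular, finite colimits are stable under pullback. Every slice of $\E$ satisfies the same conditions. We call a functor \emph{exact} if it preserves finite limits and finite colimits, so pullback functors between slices are exact.

We write $1$ for the final object and $\E^{core}$ for the underlying groupoid. A \emph{point} of $X$ is a map $1\to X$. An object $R$ is \emph{subterminal} if every space $\Map(Z,R)$ is empty or contractible, or equivalently if its diagonal is an equivalence. The \emph{join} $X*Y$ is the pushout of $X\leftarrow X\times Y\to Y$. Note that $X*1\simeq1$.

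For a finite CW-complex $K$ we write $K_\E$ for the colimit of the constant diagram $K\to\E$ with value $1$. It comes with a map of spaces $K\to\Map(1,K_\E)$. The construction $K\mapsto K_\E$ preserves finite colimits and is preserved by exact functors.

\section{The Loop Space of an Acyclic Complex}\label{Sec Acyclic}
In this section we transport the complex $A$ to $\E$ and write down the candidate for the support. That it is the support will be shown in the next section.

\subsection{Descent and Finite Complexes}
We need two consequences of descent. For the circle, the first one is the starting point of \cite{RasN}.

\begin{lemma}\label{Lemma Local Systems}
Let $K$ be a finite CW-complex. Taking fibers over the points $K\to\Map(1,K_\E)$ gives an equivalence $\E_{/K_\E}\simeq\Fun(K,\E)$.
\end{lemma}

\begin{proof}
Present $K$ by a finite simplicial set $I$ and apply descent to the constant diagram $I\to\E$ with value $1$. The limit of the constant diagram of $(\infty,1)$-categories with value $\E$ is $\Fun(K,\E)$.
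\end{proof}

\begin{lemma}\label{Lemma Extension}
Let $E\to X$ be a map such that $E\times Y\to X\times Y$ is an equivalence. Then there is an object $\overline{E}$ over $X*Y$ whose pullback to $X$ is $E$.
\end{lemma}

\begin{proof}
Both $E$ and the final object of $\E_{/Y}$ pull back to the final object of $\E_{/X\times Y}$. So they define an object of $\E_{/X}\times_{\E_{/X\times Y}}\E_{/Y}$, which is $\E_{/X*Y}$ by descent.
\end{proof}

\subsection{\texorpdfstring{$A_\E$}{A} is Acyclic}
Recall that a map $W\to X$ is an \emph{epimorphism} if $\Map(X,Z)\to\Map(W,Z)$ is an inclusion of path components for all $Z$. Equivalently, $X\amalg_WX\to X$ is an equivalence.

\begin{definition}
An object $W$ is \emph{acyclic} if $W\to1$ is an epimorphism, that is, if its suspension $\Sigma W=1\amalg_W1$ is final.
\end{definition}

\begin{definition}\label{Def A}
Let $A$ be the CW-complex with one vertex $x_0$, two edges $a,b$, and two $2$-cells attached along $a^5b^{-3}$ and $b^3(ab)^{-2}$.
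\end{definition}

\begin{lemma}\label{Lemma A Acyclic}
The object $A_\E$ is acyclic.
\end{lemma}

\begin{proof}
The cellular boundaries of the $2$-cells are $5a-3b$ and $-2a+b$. The determinant is $-1$, so $A$ has the homology of a point. Hence $\Sigma A$ is a simply connected CW-complex with the homology of a point, and is contractible. Therefore $\Sigma(A_\E)\simeq(\Sigma A)_\E\simeq1$.
\end{proof}

\begin{proposition}\label{Prop Join}
If $W$ is acyclic and $Y$ has a point, then $W*Y\simeq1$.
\end{proposition}

\begin{proof}
Since $-\times Y$ preserves pushouts, the projection $W\times Y\to Y$ is an epimorphism. For any object $Z$ we have
\[
\Map(W*Y,Z)\simeq\Map(W,Z)\times_{\Map(W\times Y,Z)}\Map(Y,Z).
\]
So $\Map(W*Y,Z)$ is a union of components of $\Map(W,Z)$. It consists of those $\varphi:W\to Z$ for which the composite $W\times Y\to W\to Z$ factors through $Y$. This holds if $\varphi$ factors through $1$. Restricting along the point of $Y$ shows the converse. As $W$ is acyclic, $\Map(1,Z)$ is the same union of components of $\Map(W,Z)$. Thus $\Map(1,Z)\to\Map(W*Y,Z)$ is an equivalence for all $Z$.
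\end{proof}

\subsection{A Covering Space and a Loop}
The permutations
\[
a\mapsto(1\,2\,3\,4\,5),\qquad b\mapsto(2\,5\,4)
\]
have orders $5$ and $3$, and their product, in either order, has order $2$. So they satisfy the relations of Definition \ref{Def A}. They determine a functor $P$ from $A$ to the groupoid of finite sets, with $P(x_0)=\{1,\dots,5\}$, on which $a$ acts by cyclic permutation.

For an object $Y$, the vertex $x_0$ gives a point of $A_\E*Y$. Let $\Omega(A_\E*Y)=1\times_{A_\E*Y}1$ be the loop object at this point. The edge $a$ gives a loop in $\Map(1,A_\E*Y)$, and therefore a point $\alpha$ of $\Omega(A_\E*Y)$. The constant loop gives a second point $e$.

\begin{definition}\label{Def Support}
Define $\supp{Y}$ by the pullback square
\begin{center}
\begin{tikzcd}
\supp{Y} \arrow[r] \arrow[d] & 1 \arrow[d,"\alpha"] \\
1 \arrow[r,"e"'] & \Omega(A_\E*Y).
\end{tikzcd}
\end{center}
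\end{definition}

So a point of $\supp{Y}$ is a null-homotopy of the loop $a$ in $\Map(1,A_\E*Y)$. The definition uses only finite limits and finite colimits. Hence it is preserved by exact functors, and in particular by base change.

\begin{example}
Let $\E$ be the $(\infty,1)$-category of spaces. If $Y$ is non-empty, then $A*Y$ is contractible and so is $\supp{Y}$. If $Y$ is empty, then $A*Y=A$. The loop $a$ is essential in $A$ because it acts non-trivially on $P(x_0)$, and so $\supp{Y}$ is empty.

In the category of sets the colimit of the constant diagram on $A$ is a point, and the formula returns $1$ for every $Y$. Thus the hypothesis of descent cannot be dropped from what follows.
\end{example}

\begin{definition}
An object $W$ is \emph{$Y$-trivial} if the projection $W\times Y\to Y$ is an equivalence.
\end{definition}

Equivalently, the exact functor $\E\to\E_{/Y}$ sends $W$ to the final object. Hence finite products of $Y$-trivial objects are $Y$-trivial, and if $W$ is $Y$-trivial then so is $X*W$ for any $X$.

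\begin{lemma}\label{Lemma Support Trivial}
The objects $A_\E*Y$ and $\supp{Y}$ are $Y$-trivial.
\end{lemma}

\begin{proof}
The image of $Y$ in $\E_{/Y}$ has a point, namely the diagonal. By Proposition \ref{Prop Join}, applied in $\E_{/Y}$, its join with the acyclic object $A_\E\times Y$ is final. Then every corner of the square in Definition \ref{Def Support} is final in $\E_{/Y}$.
\end{proof}

\section{Constructing the Support}\label{Sec Support}
We now prove that $\supp{Y}$ is the least subterminal object that receives a map from $Y$.

\subsection{Outline and Implication}
Everything follows from one statement, Proposition \ref{Prop Trivial Terminal}: if $\supp{Y}$ has a point, then every $Y$-trivial object is final. We first draw the conclusion and then prove that statement.

\begin{theorem}\label{The Support}
Let $Y$ be an object of $\E$.
\begin{enumerate}
\item Let $f:Z'\to Z$ be a map such that $f\times Y$ is an equivalence. If $Z$ admits a map to $\supp{Y}$, then $f$ is an equivalence.
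\item The object $\supp{Y}$ is subterminal, and there is a map $Y\to\supp{Y}$.
\item If $R$ is subterminal and there is a map $Y\to R$, then there is a map $\supp{Y}\to R$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) We work in $\E_{/Z}$. Definition \ref{Def Support}, applied there to $Z\times Y$, gives $Z\times\supp{Y}$. This object has a point, since $Z$ maps to $\supp{Y}$. The hypothesis on $f$ says that $Z'$ is $(Z\times Y)$-trivial. So $Z'$ is final in $\E_{/Z}$ by Proposition \ref{Prop Trivial Terminal}.

(2) By Lemma \ref{Lemma Support Trivial} the projection $\supp{Y}\times Y\to Y$ has a section, which gives the map. Both $\supp{Y}$ and $\supp{Y}\times\supp{Y}$ are $Y$-trivial, so the diagonal of $\supp{Y}$ becomes an equivalence after taking the product with $Y$. By (1) it is an equivalence.

(3) The projection $R\times Y\to Y$ is a monomorphism with a section, so $R$ is $Y$-trivial. By (1) the projection $R\times\supp{Y}\to\supp{Y}$ is an equivalence.
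\end{proof}

Here is the intuition for the remaining step. Where $Y$ is inhabited, a $Y$-trivial object has no symmetries at all. So any action of the loops of $A$ on it extends over $A_\E*Y$. If $a$ is null-homotopic there, then it acts as the identity. We will let $a$ permute five copies of something and read off what it means for this permutation to be the identity.

\subsection{The Monodromy is Trivial}

\begin{lemma}\label{Lemma Monodromy}
Assume that $\supp{Y}$ has a point. Let $F:A\to\E$ be a functor such that $F(x_0)$ is $Y$-trivial. Then $F(a):F(x_0)\to F(x_0)$ is homotopic to the identity.
\end{lemma}

\begin{proof}
Let $E\to A_\E$ correspond to $F$ under Lemma \ref{Lemma Local Systems}. Under the same lemma for $\E_{/Y}$, the map $E\times Y\to A_\E\times Y$ corresponds to the functor $x\mapsto F(x)\times Y$. All its values are final, because $A$ is connected. So this map is an equivalence, and Lemma \ref{Lemma Extension} extends $E$ to an object $\overline{E}$ over $A_\E*Y$.

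Taking fibers of $\overline{E}$ gives a map of spaces $\Map(1,A_\E*Y)\to\E^{core}$, and the composite
\[
A\longrightarrow\Map(1,A_\E)\longrightarrow\Map(1,A_\E*Y)\longrightarrow\E^{core}
\]
is $F$. A point of $\supp{Y}$ is a null-homotopy of $a$ in the third space. Hence $F(a)$ is a null-homotopic loop in $\E^{core}$.
\end{proof}

\subsection{Permuting Factors and Permuting Points}

\begin{proposition}\label{Prop Trivial Terminal}
Assume that $\supp{Y}$ has a point. Then every $Y$-trivial object $W$ is final.
\end{proposition}

\begin{proof}
We first show that $W$ is subterminal. Consider the functor
\[
F_1:A\to\E,\qquad F_1(x)=W^{P(x)}.
\]
Its value at $x_0$ is the $Y$-trivial object $W^5$, and $F_1(a)$ permutes the factors cyclically. By Lemma \ref{Lemma Monodromy}, the first two projections $W^5\to W$ are homotopic. Restricting along $(u,v)\mapsto(u,v,v,v,v)$, we see that the two projections $W\times W\to W$ are homotopic.

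Now let $Z$ be any object and put $M=\Map(Z,W)$. The two projections $M\times M\to M$ are homotopic. If $m$ is a point of $M$, their restrictions to $M\times\{m\}$ are the identity and a constant map. So $M$ is empty or contractible, and $W$ is subterminal.

Next we show that $W$ is final. Consider the functor
\[
F_2:A\to\E,\qquad F_2(x)=P(x)_\E*W.
\]
Write $5_\E=P(x_0)_\E$ for the coproduct of five copies of $1$. The value $F_2(x_0)=5_\E*W$ is $Y$-trivial. It has five points $p_1,\dots,p_5$, which $F_2(a)$ permutes cyclically. By Lemma \ref{Lemma Monodromy}, $p_1$ and $p_2$ are homotopic.

Let $E\to5_\E$ be the object with fiber $1$ over the first summand and fiber $W$ over the other four. Since $W$ is subterminal, both $1$ and $W$ are $W$-trivial. So $E\times W\to5_\E\times W$ is an equivalence, and Lemma \ref{Lemma Extension} extends $E$ to an object over $5_\E*W$. Its fibers over the homotopic points $p_1$ and $p_2$ are $1$ and $W$. Hence $W\simeq1$.
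\end{proof}

This completes the proof of Theorem \ref{The Support}.

\begin{remark}
The pullback in Definition \ref{Def Support} cannot be avoided. Suppose a functor on finite spaces is built from the identity and the constant functor $*$ by finite products and finite colimits. Its value on a set with $m$ elements has an Euler characteristic that is a polynomial in $m$. For the support this Euler characteristic is $0,1,1,1,\dots$, which is not a polynomial.
\end{remark}

\section{Image Factorizations}\label{Sec Images}
In this section we apply Theorem \ref{The Support} in the slices of $\E$, and identify the resulting class of surjections.

\subsection{Covers}
For a map $f:Y\to X$, let $\im(f)\to X$ be the result of applying Definition \ref{Def Support} to $f$ in $\E_{/X}$. By Theorem \ref{The Support} it is the least subobject of $X$ through which $f$ factors.

\begin{proposition}\label{Prop Covers}
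The following are equivalent for a map $f:Y\to X$.
\begin{enumerate}
\item The map $\im(f)\to X$ is an equivalence.
\item The functor $f^*:\E_{/X}\to\E_{/Y}$ is conservative.
\item The following square is a pushout:
\begin{center}
\begin{tikzcd}
A_\E\times Y \arrow[r] \arrow[d,"id\times f"'] & Y \arrow[d,"f"] \\
A_\E\times X \arrow[r] & X.
\end{tikzcd}
\end{center}
\item The map $f$ is left orthogonal to all monomorphisms.
\end{enumerate}
\end{proposition}

\begin{proof}
We work in $\E_{/X}$, where (3) says that the join of $Y$ with $A_\E\times X$ is final. The implication (1) $\Rightarrow$ (2) is Theorem \ref{The Support}(1). By Lemma \ref{Lemma Support Trivial}, $f^*$ sends this join to the final object, so (2) $\Rightarrow$ (3). The implication (3) $\Rightarrow$ (1) is immediate from Definition \ref{Def Support}.

Assume (1), and consider a square from $f$ to a monomorphism $U\to V$. Its space of lifts is empty or contractible. The map $f$ factors through the subobject $X\times_VU$ of $X$, which is therefore all of $X$. So a lift exists, which proves (4). Conversely, (4) gives a section of the monomorphism $\im(f)\to X$, which proves (1).
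\end{proof}

We call such a map a \emph{cover}. By (2), covers are closed under composition. In a Grothendieck $(\infty,1)$-topos they are the effective epimorphisms. In general we make no claim about the colimit of the \v{C}ech nerve.

\subsection{The Factorization}

\begin{theorem}\label{The Images}
Let $\E$ be an $(\infty,1)$-category with finite limits and finite colimits that satisfies descent. Every map $f:Y\to X$ factors as a cover followed by a monomorphism,
\[
Y\longrightarrow\im(f)\longrightarrow X.
\]
Covers and monomorphisms form an orthogonal factorization system, and it is stable under pullback.
\end{theorem}

\begin{proof}
A subobject of $\im(f)$ through which $Y$ factors is also a subobject of $X$, so it is all of $\im(f)$. Thus $Y\to\im(f)$ is a cover. Orthogonality is Proposition \ref{Prop Covers}(4). The formation of $\im(f)$ commutes with pullback, because pullback functors are exact. In particular covers are stable under pullback.
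\end{proof}

If $\E$ is locally Cartesian closed, then each object $X$ has an \emph{object of contractibility} $\isContr(X)$ \cite{RasN}. It is subterminal, and $Z$ maps to it if and only if $Z\times X\to Z$ is an equivalence. The formula for the support then becomes shorter.

\begin{corollary}\label{Cor isContr}
If $\E$ is also locally Cartesian closed, then $\supp{Y}\simeq\isContr(A_\E*Y)$.
\end{corollary}

\begin{proof}
An object $Z$ maps to $\supp{Y}$ if and only if $Z\times Y\to Z$ is a cover. By Proposition \ref{Prop Covers}(3), this holds if and only if $Z\times(A_\E*Y)\to Z$ is an equivalence.
\end{proof}

\section{Not Every Truncation Exists}\label{Sec No Truncation}
With a universe, the construction of images is the first step of an induction that produces all $n$-truncations \cite{Rij,RasT}. In this section we show that descent alone does not allow this induction. The counterexample is a full subcategory of spaces.

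\subsection{Tame Spaces}

\begin{definition}
An open subset $U$ of a topological space $X$ is \emph{$k$-solvable} if, for all $u\in U$, the image of $\pi_1(U,u)\to\pi_1(X,u)$ is solvable of derived length at most $k$. We call $X$ \emph{tame} if, for some $k$, it is covered by finitely many $k$-solvable open subsets.
\end{definition}

\begin{lemma}\label{Lemma Preimage}
Let $f:X'\to X$ be a continuous map such that the kernel of $\pi_1(f)$ is abelian at every base point. If $U\subseteq X$ is $k$-solvable, then $f^{-1}U$ is $(k+1)$-solvable. In particular, if $X$ is tame then so is $X'$.
\end{lemma}

\begin{proof}
The image of $\pi_1(f^{-1}U)$ in $\pi_1(X')$ maps to the image of $\pi_1(U)$ in $\pi_1(X)$ with abelian kernel.
\end{proof}

So every CW-approximation of a tame space is tame. We call a homotopy type \emph{tame} if it is represented by a tame space, or equivalently if all its CW-models are tame. Let $\T$ be the full subcategory of the $(\infty,1)$-category of spaces on the tame homotopy types.

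\begin{proposition}\label{Prop Tame}
The subcategory $\T$ is closed under finite limits and finite colimits, and contains all finite-dimensional CW-complexes. It satisfies descent.
\end{proposition}

\begin{proof}
Discrete spaces are tame, including the point and the empty space. If $X$ and $Y$ are tame, then so is $X\times Y$, using products of open sets.

Let $X\to Z\leftarrow Y$ be maps of tame CW-complexes. The homotopy pullback maps to $X\times Y$, and each non-empty homotopy fiber is a loop space of $Z$. The fundamental groups of a loop space are abelian. By the long exact sequence and Lemma \ref{Lemma Preimage}, the homotopy pullback is tame.

Let $X\leftarrow Z\to Y$ be maps of tame CW-complexes. The double mapping cylinder $D$ is the union of two open sets, which deformation retract onto $X$ and $Y$. Pull back the covers of $X$ and $Y$ along the retractions. The resulting open sets are $k$-solvable in $D$ for some $k$, since a quotient of a solvable group has no greater derived length. So $D$ is tame.

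The $n$-skeleton of a CW-complex is a homotopy pushout of the $(n-1)$-skeleton and a discrete space $S$ along $S\times S^{n-1}$. So finite-dimensional complexes are tame, by induction on the dimension.

Finally, spaces satisfy descent \cite[6.1.3]{HTT}. The equivalence of Subsection \ref{Subsec Notation} and its inverse are given by pullbacks and by finite colimits. Hence they restrict to $\T$.
\end{proof}

\subsection{Products of Free Groups}
Let $B=S^1\vee S^1$, and let $F=\pi_1(B)$ be the free group on two generators.

\begin{lemma}\label{Lemma Cup}
Let $m\geq1$. For no $k$ is the product $B^m$ covered by $m$ open subsets that are $k$-solvable.
\end{lemma}

\begin{proof}
Let $S$ be the disjoint union of the $F$-sets $F/C$, where $C$ ranges over the cyclic subgroups of $F$. The augmentation gives an exact sequence of local systems on $B$,
\[
0\longrightarrow I\longrightarrow\mathbb{Q}[S]\longrightarrow\mathbb{Q}\longrightarrow0.
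\]
Let $\xi\in H^1(B;I)$ be the image of $1\in H^0(B;\mathbb{Q})$ under the connecting map. All orbits in $S$ are infinite, so $H^0(B;\mathbb{Q}[S])=0$ and $\xi\neq0$. Let $\xi_i$ be the pullback of $\xi$ along the $i$-th projection of $B^m$. The cellular cochains of $B^m$ with coefficients in the external tensor power of $I$ form the $m$-th tensor power of the cellular cochains of $B$ with coefficients in $I$. As $\mathbb{Q}$ is a field, the K\"unneth theorem gives
\[
\xi_1\smile\dots\smile\xi_m\neq0.
\]

Suppose that $U_1,\dots,U_m$ is a cover by $k$-solvable open subsets. The fundamental group of each path component of $U_i$ has solvable image in the $i$-th factor $F$. A solvable subgroup of a free group is cyclic, so this image fixes a point of $S$. Hence $1$ lifts to $H^0(U_i;\mathbb{Q}[S])$, and $\xi_i$ vanishes on $U_i$. Then $\xi_i$ lifts to the relative cohomology of $(B^m,U_i)$. The product of these lifts lies in the cohomology of $(B^m,U_1\cup\dots\cup U_m)$, which is zero. This is a contradiction.
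\end{proof}

\begin{corollary}\label{Cor Not Tame}
A space that receives a $\pi_1$-injective map from $B^m$ for every $m$ is not tame.
\end{corollary}

\begin{proof}
By Lemma \ref{Lemma Preimage}, a finite cover that witnesses tameness pulls back to such a cover of each $B^m$, with the same number of members.
\end{proof}

\begin{theorem}\label{The No Truncation}
The $(\infty,1)$-category $\T$ has finite limits and finite colimits and satisfies descent. For every $n\geq1$, the inclusion of its $n$-truncated objects has no left adjoint.
\end{theorem}

\begin{proof}
The first sentence is Proposition \ref{Prop Tame}. Let $K$ be the union of the CW-complexes $B\subseteq B^2\subseteq B^3\subseteq\cdots$. It is aspherical and has projections $K\to B^m$. Let $X$ be its $(n+1)$-skeleton. Then $X$ is tame, and $X\to K$ is its $n$-truncation in the category of all spaces.

Suppose that $X\to T$ is initial among maps to $n$-truncated objects of $\T$. Since $\T$ contains the point, $T$ is an $n$-truncated space. So $X\to T$ extends to a map $K\to T$. Each $B^m$ is tame and $1$-truncated, so the projection $X\to B^m$ factors through $T$. The composite $K\to T\to B^m$ agrees with the projection on $X$, and hence on $K$. Therefore
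\[
B^m\longrightarrow K\longrightarrow T\longrightarrow B^m
\]
is homotopic to the identity for every $m$. This contradicts Corollary \ref{Cor Not Tame}.
\end{proof}

\begin{example}
Thompson's group $V$ is finitely presented \cite{CFP}. It contains copies of $F$ and of $V\times V$, and hence of every $F^m$. So $BV$ is the $1$-truncation of a finite complex, and yet it cannot be built from the point by finite limits and finite colimits.
\end{example}

\begin{remark}
The set $\mathbb{N}$ lies in $\T$, but $\coprod_mB^m$ does not. So the operation $-\times B$ cannot be iterated along $\mathbb{N}$ in $\T$. Recursion on objects, on which the constructions in \cite{vD,Kra,Rij} rest, is therefore not a consequence of the hypotheses of Theorem \ref{The Images}.
\end{remark}

\begin{remark}\label{Rem Open}
Two questions remain. We do not know whether the $0$-truncation always exists. It does in $\T$, which contains all sets. We also do not know whether higher truncations exist once $\E$ is assumed to be locally Cartesian closed. The category $\T$ is not Cartesian closed, as it lacks $B^{\mathbb{N}}$.
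\end{remark}

\section{Applications of Images}\label{Sec Applications}
We return to a general $\E$ as in Subsection \ref{Subsec Notation}, and collect some consequences of Theorem \ref{The Images}.

\subsection{Exact Functors}
Call every map \emph{$(-2)$-connected}, and call a map \emph{$(n+1)$-connected} if it is a cover and its diagonal is $n$-connected. This notion now makes sense in $\E$, even when truncations do not exist.

\begin{corollary}
Let $\F$ also satisfy the conditions of Subsection \ref{Subsec Notation}. An exact functor $\E\to\F$ preserves images and $n$-connected maps. It therefore preserves every factorization into an $n$-connected map followed by an $n$-truncated map. A functor that preserves only finite products and finite colimits still preserves covers.
\end{corollary}

\begin{proof}
Exact functors preserve Definition \ref{Def Support}, as well as diagonals. The last claim follows from Proposition \ref{Prop Covers}(3).
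\end{proof}

\subsection{The Underlying Category is Coherent}
Let $\tau_0\E$ be the ordinary category of $0$-truncated objects of $\E$. Recall that a category with finite limits is \emph{coherent} if it has images and finite unions of subobjects, and both are stable under pullback \cite[A1.3, A1.4]{Joh}.

\begin{corollary}
The category $\tau_0\E$ is coherent. Hence a category that is not regular, such as the category of posets, is not of the form $\tau_0\E$.
\end{corollary}

\begin{proof}
Subobjects of $0$-truncated objects are $0$-truncated, so the images of Theorem \ref{The Images} restrict to $\tau_0\E$. The union of finitely many subobjects is the image of their coproduct. Both constructions commute with pullback.
\end{proof}

We also get a construction that coherent logic does not provide. An \emph{equivalence relation} on an object $X$ is a subobject of $X\times X$ that is reflexive, symmetric and transitive.

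\begin{proposition}
For every pair of maps $s,t:R\to X$ there is a least equivalence relation on $X$ through which $(s,t)$ factors.
\end{proposition}

\begin{proof}
Let $q:X\to C$ be the coequalizer of $s$ and $t$. Put $K=X\times_CX$, and let $\overline{R}$ be the image of $K\to X\times X$. Then $(s,t)$ factors through $\overline{R}$, which is reflexive and symmetric. The map $K\times_XK\to\overline{R}\times_X\overline{R}$ is a composite of pullbacks of covers. So concatenation $K\times_XK\to K$ shows, by orthogonality, that $\overline{R}$ is transitive.

Let $S$ be another equivalence relation through which $(s,t)$ factors. Its pullbacks along $id\times s$ and $id\times t$ are the same subobject of $X\times R$. By descent, $S$ is the pullback of an object over the coequalizer $X\times C$. The two maps $(\pi_1,\pi_1),(\pi_1,\pi_2):K\to X\times X$ become homotopic in $X\times C$, so the pullbacks of $S$ along them are equivalent. The first is all of $K$, by reflexivity. Hence $K\to X\times X$ factors through $S$, and $\overline{R}\leq S$.
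\end{proof}

\subsection{Epimorphisms and Covers Determine Each Other}
Part (1) of the next theorem is due to Raptis \cite{Rap} for spaces, and to Buchholtz, de Jong and Rijke \cite{BdJR} in homotopy type theory. It can now be stated and proved using descent alone.

\begin{theorem}\label{The Balanced}
Say that two maps $f:W\to X$ and $g:Y\to X$ are \emph{complementary} if their pullback square is also a pushout.
\begin{enumerate}
\item A map is an epimorphism if and only if it is complementary to every cover.
\item A map is a cover if and only if it is complementary to every epimorphism.
\end{enumerate}
\end{theorem}

\begin{proof}
Passing to $\E_{/X}$, we may assume that $X=1$. Then complementary means that $W*Y\simeq1$. Let $W$ be acyclic and let $Y\to1$ be a cover. By Proposition \ref{Prop Join}, $W*Y$ becomes final in $\E_{/Y}$. By Proposition \ref{Prop Covers}(2) it is final. For the converse of (1), take $Y=1\amalg1$, so that $W*Y\simeq\Sigma W$. For the converse of (2), take $W=A_\E$ and use Proposition \ref{Prop Covers}(3).
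\end{proof}

This explains why one join was enough. In \cite{Rij} the support is the colimit of the join powers of $Y$. After a join with an acyclic object, the first of them already agrees with the colimit.

\begin{corollary}
If $W$ is acyclic, then $W*Y\to W*\supp{Y}$ is an equivalence for every $Y$.
\end{corollary}

\begin{proof}
The epimorphism $W\times\supp{Y}\to\supp{Y}$ is complementary to the cover $Y\to\supp{Y}$. So $\supp{Y}$ is the pushout of $W\times\supp{Y}\leftarrow W\times Y\to Y$. Paste this square with the pushout square that defines $W*\supp{Y}$.
\end{proof}

\subsection{Propositional Truncation without Recursion}
Consider the type theory of \cite{SW}. It has $\Sigma$-types, identity types, $\Pi$-types with function extensionality, and finite colimits with descent, and it has no universes. Here descent means that compatible families over the pieces of a colimit extend, up to equivalence, to a family over the colimit.

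\begin{corollary}
In this type theory, $\isContr(A*Y)$ is a propositional truncation of $Y$. That is, it is a proposition, it receives a map from $Y$, and it implies every proposition that $Y$ implies.
\end{corollary}

\begin{proof}
Contractibility is a proposition. The type $A$ is built by finitely many pushouts, and we recall from \cite{BdJR} why it is acyclic. A pointed map $A\to\Omega Z$ consists of two $2$-loops $a,b$ together with identifications $a^5=b^3$ and $b^3=(ab)^2$. By Eckmann--Hilton the second is equivalent to $b=a^2$, and then the first is equivalent to $a=\mathrm{refl}$. So the type of such maps is contractible, and $Z\to(A\to Z)$ is an embedding for all $Z$. Given $y:Y$, the proof of Proposition \ref{Prop Join} now shows that $A*Y$ is contractible.

Let $R$ be a proposition implied by $Y$, and suppose that $A*Y$ is contractible. Descent provides the family $P$ of five-element sets over $A$. The family $x\mapsto P(x)*R$ is contractible in the presence of $y:Y$, so it extends over $A*Y$. Transport along $a$ is therefore the identity, and the points $p_1,p_2$ of $P(x_0)*R$ are equal. As in Proposition \ref{Prop Trivial Terminal}, there is a family over $P(x_0)*R$ with fiber $1$ at $p_1$ and fiber $R$ at $p_2$. Hence $R$ holds.
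\end{proof}

\end{document}
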